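\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\def\para#1{\vskip .4\baselineskip\noindent{\bf #1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\tW}{\widetilde W}

\begin{document}
\title{Averaging principle, optimal rate and fluctuations for fast-slow systems
driven by two fractional Brownian rough paths}
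\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove an averaging principle for fast-slow systems of rough differential
equations in which both components are driven by multiplicative fractional
noise, with arbitrary Hurst indices $H,H'\in(1/4,1)$, and the slow component
feeds back into the fast one. The fast motion need not be Markovian or
contractive: its noise is elliptic and its drift points inwards at infinity.
If the coefficient of the slow noise depends only on the slow variable, the
error is of order $\ve^{\min\{1/2,1-H'\}}$ in every $L^p$. This order is optimal,
and we identify the limit of the normalized error. It is driven by a new
Brownian motion if $H'\le 1/2$ and by the fast noise itself if $H'>1/2$. For
$H>1/2$ we also prove averaging, with a rate, when all coefficients depend on
both variables. The proof splits off a finitely dependent part of the fast
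noise and solves a Poisson equation conditionally on the rest.
\end{abstract}

\section{Introduction}
Let $B$ and $W$ be independent fractional Brownian motions (fBm's) on a complete
probability space, with values in $\R^d$ and $\R^{d'}$ and with Hurst indices
$H,H'\in(\frac14,1)$. Their coordinates are thus independent centered Gaussian
processes which vanish at time zero and satisfy
\[
\E[|B^i_t-B^i_s|^2]=|t-s|^{2H},\qquad \E[|W^j_t-W^j_s|^2]=|t-s|^{2H'}.
\]
The pair $(B,W)$ has a natural lift to a geometric rough path, and all equations
below are rough differential equations (RDEs) driven by this lift. We fix $T>0$
and write $\|\cdot\|_\infty$ for the supremum norm on $[0,T]$. The symbol
$C_b^\infty$ stands for the smooth functions which are bounded together with
each of their derivatives.

For $\ve\in(0,1]$ and non-random $X_0\in\R^m$, $Y_0\in\R^n$, we consider the
fast-slow system
\begin{equation}\label{system}
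\left\{
\begin{aligned}
X^\ve_t&=X_0+\int_0^t f(X^\ve_s,Y^\ve_s)\,\dd s+\int_0^t\sigma(X^\ve_s,Y^\ve_s)\,\dd B_s,\\
Y^\ve_t&=Y_0+\frac1\ve\int_0^t g(X^\ve_s,Y^\ve_s)\,\dd s
+\frac1{\ve^{H'}}\int_0^t h(X^\ve_s,Y^\ve_s)\,\dd W_s .
\end{aligned}\right.
\end{equation}
The averaging problem asks whether $X^\ve$ is close to the solution of an
autonomous equation when $\ve$ is small, and how close. For $H=H'=\frac12$ it
goes back to Khasminskii \cite{Kha}.

Most of the work on fractional noise keeps $H'=\frac12$, so that the fast motion
with frozen slow variable is a Markov process. Hairer and Li \cite{HL20} proved
convergence in probability for $H>\frac12$. Pei, Inahama and Xu \cite{PIX}, whose
paper is our starting point, obtained the first averaging principle in the rough
regime: $L^1$-convergence for $H\in(\frac13,\frac12]$, when $\sigma=\sigma(x)$ and
the fast equation is contractive. See \cite{Ina,RSDE} for later approaches to
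that setting. Fluctuations around the averaged equation have recently been
studied for $H>\frac12$ in \cite{LPSY,YX}, again with Markovian fast motion.

Much less is known for $H'\ne\frac12$. The closest result to ours is due to Li
and Sieber \cite{LS}. They proved convergence in probability when $H>\frac12$,
$H+H'>1$, the matrix $h$ is constant, and $g$ is contractive outside a ball and
expands at a sufficiently small rate inside it. The regularity of the averaged
coefficients, which is assumed in \cite{LS}, was later studied for additive noise
by Li, Panloup and Sieber \cite{LPS}. Pei, Schmalfuss and Xu \cite{PSX} treated
evolution equations with the same range of Hurst indices and additive fast
noise, by means of random fixed points. Without contractivity, the ergodic theory
of the frozen equation was developed in \cite{Hai,HP,FP,DPT}. The rates of
convergence to equilibrium obtained there are slower than $t^{-1/8}$, and these
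results say nothing about the response of the fast motion to a change of the
slow variable.

We treat \eqref{system} under the kind of hypotheses used in \cite{DPT} for the
frozen equation alone. In them $c$, $K$ and $K_j$ are positive constants, and the
inequalities hold for all $(x,y)\in\R^m\times\R^n$.
\begin{itemize}
\item (H1) $f,\sigma,h$ are of class $C_b^\infty$. The function $g$ is smooth and
$|\nabla^jg(x,y)|\le K_j(1+|y|)$ for every $j\ge0$.
\item (H2) $\langle g(x,y),y\rangle\le K-c|y|^2$.
\item (H3) $h(x,y)h(x,y)^{\rm T}\ge cI_n$.
\end{itemize}
The frozen equation is
\begin{equation}\label{frozen}
\dd Y^{x,y}_t=g(x,Y^{x,y}_t)\,\dd t+h(x,Y^{x,y}_t)\,\dd W_t,\qquad Y^{x,y}_0=y.
\end{equation}
The following statement shows that the averaged equation makes sense.

\begin{proposition}\label{wellposed}
Assume {\rm (H1)--(H3)}. Then \eqref{system} and \eqref{frozen} have unique global
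solutions. As $t\to\infty$, the law of $Y^{x,y}_t$ converges in total variation to
a probability measure $\mu^x$ which does not depend on $y$. For every
$\varphi\in C_b^\infty(\R^m\times\R^n)$, the function
$\bar\varphi(x)=\int\varphi(x,y)\mu^x(\dd y)$ belongs to $C_b^\infty(\R^m)$.
\end{proposition}

Hence the averaged RDE
\begin{equation}\label{averaged}
\bar X_t=X_0+\int_0^t\bar f(\bar X_s)\,\dd s+\int_0^t\bar\sigma(\bar X_s)\,\dd B_s
\end{equation}
is well posed. We denote by $J_t$ the derivative of $\bar X_t$ with respect to
$X_0$, and we set
\[
\gamma=\max\{\tfrac12,H'\}.
\]
Our main result is the following.

\begin{theorem}\label{main}
Let $H,H'\in(\frac14,1)$. Assume {\rm (H1)--(H3)} and $\sigma=\sigma(x)$.
\begin{enumerate}
\item[\rm(i)] For every $p\in[1,\infty)$ there is $K_p$ such that, for all $\ve\in(0,1]$,
\[
\E\big[\|X^\ve-\bar X\|_\infty^p\big]^{1/p}\le K_p\,\ve^{1-\gamma}.
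\]
\item[\rm(ii)] If $H'\le\frac12$, the limit
$\Sigma(x)=\lim_{N\to\infty}N^{-1}{\rm Cov}\big(\int_0^Nf(x,Y^{x,y}_t)\,\dd t\big)$
exists and does not depend on $y$. Jointly with $B$, the process
$\ve^{-1/2}(X^\ve-\bar X)$ converges in law in $C([0,T];\R^m)$ to
\[
U_t=J_t\int_0^tJ_s^{-1}\Sigma(\bar X_s)^{1/2}\,\dd\mathcal W_s,
\]
where $\mathcal W$ is a standard Brownian motion independent of $B$.
\item[\rm(iii)] If $H'>\frac12$, the limit
$\Gamma(x)=\lim_{N\to\infty}N^{-2H'}\E\big[\int_0^Nf(x,Y^{x,y}_t)\,\dd t\otimes W_N\big]$
exists and does not depend on $y$. For every $p\in[1,\infty)$,
\[
\lim_{\ve\to0}\E\big[\|\ve^{H'-1}(X^\ve-\bar X)-U\|_\infty^p\big]=0,
\qquad U_t=J_t\int_0^tJ_s^{-1}\Gamma(\bar X_s)\,\dd W_s .
\]
\end{enumerate}
The integrals defining $U$ are Wiener integrals conditionally on $B$.
\end{theorem}

When $H>\frac12$, the coefficient $\sigma$ may depend on the fast variable too. The
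Young condition $H+H'>1$ is not needed.

\begin{theorem}\label{full}
Let $H\in(\frac12,1)$ and $H'\in(\frac14,1)$, and assume {\rm (H1)--(H3)}. Then
$\ve^{-\rho}\|X^\ve-\bar X\|_\infty\to0$ in probability for every
$\rho<\min\{H-\frac12,1-H'\}$.
\end{theorem}

For $H'\neq\frac12$ we know of no earlier averaging principle for \eqref{system}
which allows multiplicative fast noise, or a fast drift that is far from
contractive.

\begin{remark}
The hypotheses allow $g(x,y)=-A(x)y+g_0(x,y)$ with $A,g_0\in C_b^\infty$ and $A$
uniformly positive definite. There is no smallness condition on $g_0$ or
$\nabla h$, so the fast drift may have many deep wells or a chaotic attractor.

The order in Theorem \ref{main}(i) is exact whenever $U\not\equiv0$. For instance,
let $m=n=d'=1$, $g=-y$, $h=1$ and $f=\sin y+\cos y$. Then $\mu^x$ is a centered
Gaussian measure. For $H'\le\frac12$ the second Hermite component of $f$ gives
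$\Sigma>0$, and for $H'>\frac12$ we have $\Gamma=\int\cos y\,\mu^x(\dd y)>0$.

Our results do not formally contain those of \cite{PIX,LS}, because we assume
smoothness, bounds uniform in $x$, and ellipticity. We do not treat
$\sigma=\sigma(x,y)$ for $H\le\frac12$. There \eqref{averaged} is in general the
wrong limit, even for Markovian fast motion \cite{HL22}.
\end{remark}

Let us describe the method. The works \cite{Hai,FP,DPT,LS} condition on the past
of $W$, whose influence fades slowly. We instead write the fast noise as a sum of
two independent processes, a finitely dependent one and a remainder, and
condition on the whole path of the remainder. The system becomes a Markov chain
in a stationary Gaussian environment. Three facts are then needed. First, the
chain forgets its initial state. For $H'<\frac12$ the part that is split off cannot
have growing variance, so we must steer the system by controls which return to
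their starting point. We show that (H2) and (H3) always make this possible.
Second, the derivatives of the transition operators grow only polynomially in
time, however unstable the flow is. These two facts give a smooth solution of a
Poisson equation in the random environment, which removes the feedback. Third,
what remains is a sum of almost local functionals of a Gaussian process, and it
obeys a sharp moment bound.

Several ingredients are borrowed. Splitting independent local noise off a
Gaussian field is a known device in percolation theory, see \cite{DGRSY}. For
Markov chains in random environments under drift and minorization conditions, see
\cite{LR,Tru}. We use the weighted metric of Hairer and Mattingly \cite{HM}, and we
pass from controllability to minorization in the spirit of \cite{AKSS}. Lemma
\ref{deriv} is an integration by parts of Bismut--Malliavin type. The use of
Poisson equations follows the Markovian theory \cite{PV}. The limit theorems for
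Gaussian polynomials are those of \cite{BM,Taq}. In the proof of Theorem
\ref{full}, the estimate of a Wiener integral by a weak norm of its integrand
comes from \cite{HL20}, and drivers with values in vector fields are used as in
\cite{KM,HL22}.

Section \ref{s2} collects rough path estimates and constructs the decomposition of
the noise. Section \ref{s3} studies the conditioned dynamics and ends with the
proof of Proposition \ref{wellposed}. The two theorems are proved in Section
\ref{s4}.

The letters $K$ and $c$ denote positive non-random constants whose values may
change. For a family of random variables, $Z=O(r)$ means that
$\|Z\|_{L^p}\le K_pr$ for \emph{every} $p<\infty$, uniformly in $\ve$ and in the time
indices. We write $Z=O(N^{-\infty})$ if $Z=O(N^{-a})$ for every $a$.

\section{Preliminaries}\label{s2}
\subsection{Rough path estimates}
Fix $q\in(3,4)$ larger than $1/H$ and $1/H'$. By a rough path we mean a geometric
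$q$-rough path on a compact interval. These form a Polish space. Let
$\|\bx\|_{[s,t]}$ be the homogeneous $q$-variation norm of $\bx$ on $[s,t]$. Let
$\cN(\bx)\ge1$ be the least number of intervals in a partition such that this norm
is at most $1$ on each interval. The translation of $\bx$ by a path $v$ is denoted
by $T_v\bx$, and $x_{st}=x_t-x_s$. We use the following known facts.

\para{(R1)} \cite[Section 9.4 and Chapter 10]{FV} The translation of $\bx$ by $v$
and the pairing of $\bx$ with $v$ are jointly continuous when $v$ is measured in
$q'$-variation with $q'<\frac43$. The homogeneous norms of both are at most
$K(\|\bx\|+\|v\|_{1\text{-var}})$. An RDE $\dd y=V(y)\,\dd\bx$ with $V\in C_b^\infty$ has
a unique global solution, which is continuous in $(y_0,V,\bx)$.

\para{(R2)} \cite[Chapters 10 and 11]{FV}, \cite{CLL,FR} Let $V$ and a matrix-valued
$V'$ range over bounded subsets of $C_b^\infty$, and consider
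\[
\dd y=V(y)\,\dd\bx,\qquad \dd\mathsf J=V'(y)\mathsf J\,\dd\bx,\qquad \mathsf J_0=I.
\]
The $q$-variations of $y$, $\mathsf J$ and $\mathsf J^{-1}$ on $[s,t]$ are at most
$e^{K\cN(\bx)}\|\bx\|_{[s,t]}$. The errors in their first order Euler expansions, such
as $y_{st}-V(y_s)x_{st}$, are at most $e^{K\cN(\bx)}\|\bx\|^2_{[s,t]}$. The solution $y$
driven by $T_v\bx$ is a Fr\'echet smooth function of $y_0$ and of the continuous
bounded variation path $v$. Its derivative of order $j\ge1$ at $v=0$ is bounded by
$e^{K_j\cN(\bx)}$, and
$D_vy_t[e]=\int_0^t\mathsf J_t\mathsf J_s^{-1}V(y_s)\,\dd e_s$, where $V'=\nabla V$.

The form of these constants comes from composing the estimates for $\cN=1$ along a
partition. For $\cN=1$, the bounds on derivatives in $v$ reduce to bounds on
derivatives in the initial value: add constant components $r_i$ and consider
$\dd y=V(y)(\dd\bx+\sum_ir_i\,\dd e_i)$.

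\para{(R3)} \cite[Chapter 15]{FV}, \cite[Theorem 6.3]{CLL} The natural lift of $(B,W)$
is the limit in probability of the lifts of its piecewise linear interpolations.
On any compact interval, its number $\cN$ has exponential moments of all orders.
The lift $\mathbf B$ of $B$ satisfies $\|\mathbf B\|_{[s,t]}=O(|t-s|^H)$.

\medskip
Let $\cH$ be the Hilbert space of absolutely continuous paths $v:[0,1]\to\R^{d'}$
with $v(0)=0$ and $\|v\|=\|\dot v\|_{L^2}<\infty$. It is the orthogonal sum of the
space of \emph{loops} $\cH_0=\{v\in\cH:v(1)=0\}$ and the space of linear paths. Call a
rough path $\bw$ over $\R^{d'}$ on $[0,1]$ \emph{reducible} if the trivial rough path
lies in the closure of $\{T_v\bw:v\in\cH\}$. Translations by elements of $\cH$ preserve
this property.

\para{(R4)} \cite[Sections 15.4 and 15.8]{FV} The lift of $W$ on $[0,1]$ is almost
surely reducible.

Indeed, as in the proof of the support theorem, the lifted Karhunen--Lo\`eve
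remainders are translates of the lift of $W$ by Cameron--Martin paths, and they tend
to the trivial rough path. These paths have finite $q'$-variation for some
$q'<\frac43$. By (R1) they may be replaced by piecewise linear ones.

\subsection{A decomposition of fractional Brownian motion}
Let $\kappa>0$. Let $\zeta_k$ and $\ell_k$, $k\in\mathbb Z$, be independent, where
$\zeta_k$ has law $N(0,\kappa^2I_{d'})$ and $\ell_k$ is distributed as
\[
\kappa\sum_{j\ge1}(\pi j)^{-2}\sqrt2\sin(\pi jt)\,G_j,\qquad t\in[0,1],
\]
with independent standard Gaussian vectors $G_j$. Thus $\ell_k$ is a Gaussian element
of $\cH_0$. Its covariance operator $Q_0$ is injective and of trace class, and its
Cameron--Martin norm is $\kappa^{-1}\|\ddot\ell\|_{L^2}$. Define a continuous process $S$ by
\[
S_{k+t}=\zeta_k+v_k(t),\qquad v_k(t)=\ell_k(t)+(\zeta_{k+1}-\zeta_k)t,\qquad t\in[0,1].
\]
For a compactly supported step function $\phi$ we write $W(\phi)=\int\phi\,\dd W$, and
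similarly for other processes. If $\mathcal F$ is the Fourier transform, a two-sided
fBm satisfies
\begin{equation}\label{spectral}
{\rm Var}\,W(\phi)=c\int_\R|\mathcal F\phi(r)|^2|r|^{1-2H'}\,\dd r .
\end{equation}

\begin{lemma}\label{split}
If $\kappa$ is small, there is a continuous centered Gaussian process $\tW$,
independent of $S$, such that $W^\circ=\tW+S-S_0$ is a two-sided fBm of index $H'$ and
\begin{equation}\label{compare}
\tfrac12{\rm Var}\,W^\circ(\phi)\le{\rm Var}\,\tW(\phi)\le{\rm Var}\,W^\circ(\phi).
\end{equation}
The law of the increments of $\tW$ is invariant under integer shifts.
\end{lemma}
\para{Proof:} We have ${\rm Var}\,S(\phi)=\kappa^2\sup_s(\int\phi\,\dot s)^2$, where $s$ ranges
over the continuous functions with $\sum_k(|s(k)|^2+\int_{(k,k+1)}|\ddot s|^2)\le1$. For
such $s$ the quantities $\|s\|_{L^2}$ and $\sum_k\sup_{(k,k+1)}|\dot s|^2$ are bounded, and
$\|\dot s(\cdot+u)-\dot s\|^2_{L^2}\le K|u|$ for $|u|\le1$. Therefore
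$\int|\mathcal F\dot s|^2(|r|^{-2}+|r|^a)\,\dd r\le K_a$ for $0\le a<1$, and in particular
$\int|\mathcal F\dot s|^2|r|^{2H'-1}\,\dd r\le K$. By \eqref{spectral} and the Cauchy--Schwarz
inequality, ${\rm Var}\,S(\phi)\le K\kappa^2{\rm Var}\,W(\phi)$. Choose $K\kappa^2\le\frac12$. The
difference ${\rm Var}\,W(\phi)-{\rm Var}\,S(\phi)$ is then a nonnegative quadratic form,
which defines $\tW$ with $\tW_0=0$. Kolmogorov's criterion gives a continuous version. \qed

\medskip
From now on $\kappa$ is fixed, and $B$ is two-sided and independent of $(\tW,S)$. Our
assertions concern only the joint law of $(B,W)$ for each $\ve$. We may therefore drive
\eqref{frozen} by $W^\circ$, and \eqref{system} by $W_t=\ve^{H'}W^\circ_{t/\ve}$. Put
\[
b_t=\ve^{-H}B_{\ve t},\qquad \eta_k=(\ell_k,\zeta_{k+1}).
\]
Let $\omega_k$ be the lift of $(b,W^\circ)$ on $[k,k+1]$, moved to $[0,1]$ and translated by
$(0,-v_k)$. Let $\bw_k$ be its projection over $\R^{d'}$. By (R1) and (R3), $\omega_k$ is the
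limit of the lifted interpolations of $(b,\tW)$. So it generates, up to null sets, the
same $\sigma$-field as the increments of $(b,\tW)$ on $[k,k+1]$.

We call $\omega=(\omega_k)_{k\in\mathbb Z}$ the \emph{environment}. It is stationary. Its law does
not depend on $\ve$ and is invariant under the reflection $b\mapsto-b$. The variables
$\eta_k$ are i.i.d.\ and independent of $\omega$. Integration over them for fixed $\omega$ is
denoted by $\E^\omega$. Refining a partition and using (R1), we get
\begin{equation}\label{Ntrans}
\cN(T_v\bx)\le K(\cN(\bx)+\|v\|_{1\text{-var}}).
\end{equation}
Hence $\cN(\omega_k)$ has all exponential moments. By (R4), $\bw_k$ is almost surely reducible.

\begin{lemma}\label{decouple}
\begin{enumerate}
\item[\rm(a)] Let $I_1,\dots,I_N$ be consecutive intervals of equal length, and let $F_i\ge0$
be a function of the increments of $\tW$ on $I_i$. Then
$\E\prod_iF_i\le\prod_i\|F_i\|_{L^{\Lambda_N}}$, where $\Lambda_N=KN^{2\gamma-1}\ge1$.
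\item[\rm(b)] Let $F_k=\sum_{L\ge1}F_k^{(L)}$, where $F_k^{(L)}$ is a function of the increments
of $\tW$ on $[k-L,k+L]$. Then, for $p\ge2$ and $i<j$,
\begin{equation}\label{conc}
\Big\|\sum_{i\le k<j}(F_k-\E F_k)\Big\|_{L^p}
\le K_p(j-i)^\gamma\sum_{L\ge1}L\max_{i\le k<j}\|F^{(L)}_k\|_{L^{2p}}.
\end{equation}
\end{enumerate}
Both assertions hold for $(b,\tW)$ if $\gamma$ is replaced by $\max\{\gamma,H\}$.
\end{lemma}
\para{Proof:} We first show that, for step functions $\phi_i$ supported in $I_i$,
\begin{equation}\label{block}
{\rm Var}\sum_i\tW(\phi_i)\le\Lambda_N\sum_i{\rm Var}\,\tW(\phi_i).
\end{equation}
By \eqref{compare} it suffices to consider $W^\circ$, and by scaling we may take $|I_i|=1$.
Let $a_i^2={\rm Var}\,W^\circ(\phi_i)$. Extending $\psi\in C^1(I_i)$ to a compactly supported
Lipschitz function and using \eqref{spectral}, we find
$|\int\phi_i\psi|\le Ka_i\|\psi\|_{C^1}$. For $|i-j|\ge2$, the covariance of $W^\circ(\phi_i)$ and
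$W^\circ(\phi_j)$ equals
\[
H'(2H'-1)\iint\langle\phi_i(s),\phi_j(t)\rangle|t-s|^{2H'-2}\,\dd s\,\dd t .
\]
Applying the last inequality in each variable, we bound it by
$K|2H'-1|\,|i-j|^{2H'-2}a_ia_j$. Summation gives \eqref{block}.

By \cite[Theorem 1]{CDP}, if the covariance matrix of a centered Gaussian vector
$(Z_1,\dots,Z_N)$ is at most $\Lambda$ times its block diagonal part, then
$\E\prod_i f_i(Z_i)\le\prod_i\|f_i(Z_i)\|_{L^\Lambda}$ for all $f_i\ge0$. This gives (a) for functions
of finitely many increments. The general case follows by martingale convergence and
Fatou's lemma.

Now apply (a) to $e^{tF_i}$, with $F_i$ bounded and centered. Expansion at $t=0$ gives
$\|\sum_i F_i\|^2_{L^2}\le\Lambda_N\sum_i\|F_i\|_{L^2}^2$. Hoeffding's lemma gives a sub-Gaussian bound,
whence $\|\sum_i F_i\|_{L^{2p}}\le K_p(N\Lambda_N)^{1/2}\max_i\|F_i\|_{L^\infty}$. Apply the Riesz--Thorin
theorem to $(F_i)\mapsto\sum_i(F_i-\E F_i)$, with the uniform probability on the indices and
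weight $1/p$ on the $L^2$ bound. We obtain
\[
\Big\|\sum_i(F_i-\E F_i)\Big\|_{L^p}\le K_pN^\gamma\max_i\|F_i\|_{L^{2p}} .
\]
For (b), use this for each $L$ and each residue class of $k$ modulo $2L$. The proof for
$(b,\tW)$ is the same. \qed

\section{RDEs driven by two fractional Brownian rough paths}\label{s3}
We assume (H1)--(H3) in the rest of the paper.

\subsection{Solutions on a unit interval}
Let $\bx$ be a rough path on $[0,1]$ with first level $(b,w)$, let $v\in\cH$, and let
$\ve,\lambda\in[-1,1]$. Consider the RDE
\begin{equation}\label{unit}
\dd x=\ve f(x,y)\,\dd t+\lambda\sigma(x,y)\,\dd b,\qquad
\dd y=g(x,y)\,\dd t+h(x,y)\,\dd(w+v),
\end{equation}
driven by $T_{(0,v)}\bx$. For $\lambda=\ve^H$ this is \eqref{system} on the fast time scale. For
$\ve=\lambda=0$ it is the frozen equation.

\begin{lemma}\label{onestep}
Equation \eqref{unit} has a unique solution. There is $\theta\in(0,1)$ such that, with
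$M=\cN(\bx)+\|v\|$,
\[
\sup_{t\le1}|y_t|\le K(|y_0|+M),\qquad |y_1|\le\theta|y_0|+KM .
\]
The solution is smooth in $(\ve,\lambda,x_0,y_0,v)$, and its derivative of order $j\ge1$ is
bounded by $e^{K_j(|y_0|+M)}$. The $q$-variations of the solution, its Jacobian and the inverse
Jacobian obey a bound of the same form. All constants depend only on those in {\rm (H1)} and
{\rm (H2)}. The solution is continuous in all the data, including $(g,h)$ in the topology
of $C^\infty_{\rm loc}$ as long as these constants stay fixed.
\end{lemma}
\para{Proof:} We work on an interval $[0,t_0]$ preceding any explosion of $y$. Put
$G_t=y_0+\int_0^tg\,\dd s$ and $I=y-G$. Let $y^*$ and $I^*$ be the suprema of $|y|$ and $|I|$ on
$[0,t_0]$, and let $\delta\in(0,1]$. By \eqref{Ntrans} and the superadditivity of $\|\cdot\|^q$, we
can divide $[0,t_0]$ into at most $K_\delta M+Ky^*$ intervals, on each of which $T_{(0,v)}\bx$ has
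norm at most $\delta$ and $G$ has variation at most $1$.

On such an interval $(x,y,I/\delta)$ solves an RDE driven by $t$, $G$ and the dilation of
$T_{(0,v)}\bx$ by $1/\delta$. Its vector fields are bounded in $C_b^\infty$ uniformly in $\delta$. So $I$
oscillates by at most $K\delta$ there, and
\[
I^*\le K_\delta M+K\delta y^* .
\]
On the other hand, (H1) and (H2) give
\[
\frac{\dd}{\dd t}|G|^2=2\langle g,y\rangle-2\langle g,I\rangle\le-2c|G|^2+K(1+|I|^2)
\]
for some $c>0$. Therefore $|y_t|\le e^{-ct}|y_0|+K_\delta M+K\delta y^*$. For small $\delta$ this yields
$y^*\le2|y_0|+KM$, which excludes explosion, and then the bound on $|y_1|$.

Let $M'=|y_0|+M$. Multiply $g$ by a cutoff function $\chi(y/M')$ which equals $1$ on a
neighborhood of the ball just found. The fields $\chi(y/M')g/M'$ form a bounded subset of
$C_b^\infty$. We regard them as driven by $M't$, and the whole driver then has $\cN\le KM'$. The
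remaining assertions follow from (R1) and (R2). \qed

\medskip
Write $\xi=(y,\zeta)\in\R^{n+d'}$ and $z=(x,\xi)$. Define
\[
\Psi_k^{\ve,\lambda}(z)=(x_1,y_1,\zeta_{k+1}),
\]
where $(x_t,y_t)$ solves \eqref{unit} from $(x,y)$ with $\bx=\omega_k$ and
$v(t)=\ell_k(t)+(\zeta_{k+1}-\zeta)t$. This map depends only on $(\omega_k,\eta_k)$. Hence, given $\omega$,
the recursion $z_{k+1}=\Psi^{\ve,\lambda}_k(z_k)$ defines a Markov chain. Iterating Lemma
\ref{onestep}, we find that for every initial state
\begin{equation}\label{moments}
|\xi_k|+\cN(\omega_k)+\|v_k\|\le K|\xi_0|+R_k,\qquad
\sup_{k\ge0}\E e^{aR_k}<\infty\quad\text{for all }a.
\end{equation}
Here $R_k$ does not depend on $z_0$. It is a geometrically weighted sum of the variables
$\cN(\omega_j)+\|\ell_j\|+|\zeta_{j+1}|$, $0\le j\le k$, so its exponential moments are bounded by
Jensen's inequality.

In the frozen case we write $\Psi_k=\Psi_k^{0,0}$, and we denote the endpoint $y_1$ by
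$\Theta(x,y,T_v\bw)$, where $\bw$ is the projection of $\bx$ over $\R^{d'}$. Lemma \ref{onestep} then
holds with $\cN(\bw)$ in place of $\cN(\bx)$. The frozen transition operators are
\[
P_k\varphi(z)=\E^\omega\varphi(\Psi_k(z)),\qquad P_{j,k}=P_jP_{j+1}\cdots P_{k-1},\qquad P_{k,k}={\rm Id}.
\]
The operator $P_{j,k}$ depends only on $\bw_j,\dots,\bw_{k-1}$ and leaves functions of $x$ unchanged.

\subsection{Control by loops and loss of memory}
Let $\mathcal C$ be the closure of $\{(g(x,\cdot),h(x,\cdot)):x\in\R^m\}$ in $C^\infty_{\rm loc}$. It is compact,
and its elements satisfy (H1)--(H3) with common constants. For $\mathsf c\in\mathcal C$, let
$\Theta(\mathsf c,y,\cdot)$ be the corresponding endpoint map. We identify $v\in\cH$ with its lift.

\begin{lemma}\label{control}
For all $\mathsf c=(g,h)\in\mathcal C$, $y\in\R^n$ and $a\in\R^{d'}$, there is $v^*\in\cH$ such that
\[
v^*(1)=a,\qquad\Theta(\mathsf c,y,v^*)=0,\qquad D_v\Theta(\mathsf c,y,v^*)\,\cH_0=\R^n .
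\]
\end{lemma}
\para{Proof:} Since $h$ is onto, the set $\mathcal Z=\{(e,u):g(e)+h(e)u=0\}$ is a smooth manifold
of dimension $d'$. For each $u$, the field $g+hu$ points inwards on large spheres, so it has a
zero by Brouwer's theorem. Thus the projection $(e,u)\mapsto u$ maps $\mathcal Z$ onto $\R^{d'}$. By
Sard's theorem it has a regular value $u_0$. Near $u_0$ there is a smooth map $u\mapsto e(u)$
with $(e(u),u)\in\mathcal Z$.

Put $h^\dagger=h^{\rm T}(hh^{\rm T})^{-1}$. The control $\dot v=h^\dagger(y_t)(\dot y_t-g(y_t))$ makes the
solution follow any prescribed Lipschitz path $y_t$. For $(e,u)\in\mathcal Z$ and $0<\tau<\frac18$,
define an excursion of duration $\frac14$ as follows. Go from $0$ to $e$ at constant velocity in
time $\tau$, stay at $e$ using $\dot v=u$, and return at constant velocity in time $\tau$. The terms
$h^\dagger\dot y$ of the two trips cancel. So the control changes by
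\[
I_\tau(e,u)=(\tfrac14-2\tau)u-2\tau\int_0^1(h^\dagger g)(se)\,\dd s .
\]
Now concatenate four pieces of duration $\frac14$: the segment from $y$ to $0$, an excursion
$(e_1,u_1)\in\mathcal Z$, the excursion $(e(u),u)$, and the segment from $0$ to a point $r\in\R^n$. The
endpoint of the control has the form
\[
I(\tau,u,r)=a_1+I_\tau(e_1,u_1)+I_\tau(e(u),u)+a_2(r),
\]
and this expression is smooth near $(0,u_0,0)$. As $u_1$ is arbitrary, we can arrange that
$I(0,u_0,0)=a$. Moreover $\partial_uI(0,u_0,0)=\frac14I_{d'}$. By the implicit function theorem, for a
small fixed $\tau>0$ we obtain a smooth family $v^r\in\cH$, defined for small $r$, with $v^r(1)=a$
and $\Theta(\mathsf c,y,v^r)=r$. Take $v^*=v^0$ and differentiate these two identities in $r$. \qed

\begin{lemma}\label{minor}
There is a compact set $\mathcal K$ of rough paths with $P(\bw_0\in\mathcal K)\ge\frac12$ and the following
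property. For every $R$ there is $\delta\in(0,1)$ such that, if $\bw_k\in\mathcal K$, $x\in\R^m$ and
$|\xi|,|\xi'|\le R$, then the laws of $\Psi_k(x,\xi)$ and $\Psi_k(x,\xi')$ given $\omega$ have a common part
of mass $\delta$.
\end{lemma}
\para{Proof:} Fix $\mathsf c\in\mathcal C$, $y\in\R^n$ and a reducible $\bw$. We claim that there is
$\delta'>0$ such that, for all $(\mathsf c',y',\bw')$ near $(\mathsf c,y,\bw)$,
\begin{equation}\label{doeblin}
P\big(\Theta(\mathsf c',y',T_{\ell_0}\bw')\in A\big)\ge\delta'\,{\rm Leb}(A)
\quad\text{for all Borel }A\subset\{|r|\le\delta'\}.
\end{equation}
Take $v^*$ from Lemma \ref{control} with $a=w_{01}$. As $Q_0\cH_0$ is dense in $\cH_0$, there is a
linear map $\iota:\R^n\to Q_0\cH_0$ with $D_v\Theta(\mathsf c,y,v^*)\iota=I_n$. For small $s>0$ we then have
$|\Theta(\mathsf c,y,v^*+\iota r)-r|\le s/4$ whenever $|r|\le s$.

Choose $v^j\in\cH$ such that $T_{v^j}\bw$ tends to the trivial rough path. Then $v^j(1)\to-a$. The
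translates of $\bw$ by the loops $v^j+v^*-(v^j(1)+a)t$ therefore tend to $v^*$. By continuity,
there are an open ball $\mathcal U\subset\cH_0$ and a neighborhood of $(\mathsf c,y,\bw)$ such that, for
$\ell\in\mathcal U$ and $(\mathsf c',y',\bw')$ in this neighborhood, the map
\[
\Theta_\ell(r)=\Theta(\mathsf c',y',T_{\ell+\iota r}\bw'),\qquad|r|\le s,
\]
is within $s/2$ of the identity. By Brouwer's theorem its image contains the ball of radius
$s/2$ about $0$. Since $\cN$ is locally bounded, we may assume by Lemma \ref{onestep} that these
maps are uniformly Lipschitz. Hence ${\rm Leb}(\Theta_\ell^{-1}A)\ge c\,{\rm Leb}(A)$ for subsets $A$ of that
ball. The Cameron--Martin densities of the shifts $\iota r$, $|r|\le s$, are bounded below on
$\mathcal U$, because $\iota r\in Q_0\cH_0$. So the left side of \eqref{doeblin} is at least
$c\,P(\ell_0\in\mathcal U,\ \Theta_{\ell_0}(r)\in A)$ for each such $r$. Integration over $r$ proves the claim,
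since $P(\ell_0\in\mathcal U)>0$.

By inner regularity, choose a compact set $\mathcal K$ of reducible rough paths with
$P(\bw_0\in\mathcal K)\ge\frac12$. By compactness, \eqref{doeblin} holds with a single $\delta'$ for all
$\mathsf c'\in\mathcal C$, all $|y'|\le R$, and all translates $\bw'$ of elements of $\mathcal K$ by linear paths of
slope at most $R+1$. Consequently, the $\xi$-marginals of the two laws both dominate the product
of $\delta'{\rm Leb}|_{\{|r|\le\delta'\}}$ with the restriction of the law of $\zeta_{k+1}$ to the unit ball. \qed

\begin{lemma}\label{harris}
For $j\le k$ there is a function $\mathsf r_{j,k}\in[0,1]$ of $\omega$ such that
$\E\mathsf r_{j,k}\le\exp(-c(k-j)^{2-2\gamma})$ and, for all bounded measurable $\varphi$ and all $x,\xi,\xi'$,
\[
|P_{j,k}\varphi(x,\xi)-P_{j,k}\varphi(x,\xi')|\le K\,\mathsf r_{j,k}\,(1+|\xi|+|\xi'|)\sup|\varphi| .
\]
\end{lemma}
\para{Proof:} Let $V(\xi)=|y|+K_0|\zeta|$. For large $K_0\ge1$, Lemma \ref{onestep} gives
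$P_kV\le\theta V+r_k$ with $r_k=K\cN(\bw_k)$. Choose $R$ so large that
\[
\chi_k=\frac{2r_k}R-\frac{1-\theta}2\mathbf 1_{\{\bw_k\in\mathcal K\}}
\]
has negative mean, and then take $\delta$ from Lemma \ref{minor}. Consider the metric
\[
\mathsf d(\xi,\xi')=\mathbf 1_{\{\xi\ne\xi'\}}(1+\delta s),\qquad s=\frac{V(\xi)+V(\xi')}R .
\]
Couple one step from $\xi\neq\xi'$ maximally. The mean distance afterwards is at most
$1+\delta\theta s+2\delta r_k/R$. If $\bw_k\in\mathcal K$ and $s\le1$, we may subtract $\delta$ from this bound. Now
\[
\frac{1-\delta+\delta\theta s}{1+\delta s}\le1-\frac\delta2\quad(s\le1),\qquad
\frac{1+\delta\theta s}{1+\delta s}\le1-\frac{(1-\theta)\delta}2\quad(s\ge1).
\]
So, in all cases and for every $x$, the operator $P_k$ multiplies $\mathsf d$-Lipschitz constants by
at most $1+\delta\chi_k\le e^{\delta\chi_k}$. The asserted inequality follows with
$\mathsf r_{j,k}=\min\{1,\exp(\delta\sum_{j\le i<k}\chi_i)\}$.

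Choose $t\in(0,\delta]$ with $\E e^{t\chi_0}<1$, and let $N=k-j\ge1$. Lemma \ref{decouple}(a) gives
\[
\E\mathsf r_{j,k}\le\E\exp\Big(\frac t{\Lambda_N}\sum_{j\le i<k}\chi_i\Big)\le(\E e^{t\chi_0})^{N/\Lambda_N},
\]
which is the required bound. \qed

\subsection{Derivatives of the transition operators}
For a smooth function of $z=(x,\xi)$ we set
\[
\|\varphi\|_{l,a}=\max_{|\alpha|\le l}\,\sup_z\,e^{-a|\xi|}|\partial^\alpha\varphi(z)| .
\]

\begin{lemma}\label{deriv}
For all $l$ and $a\ge0$ there is $a'$ such that
$\|P_{0,N}\varphi\|_{l,a'}\le O(N^{2l})\|\varphi\|_{l,a}$ for $N\ge1$. The random factor does not depend
on $\varphi$.
\end{lemma}
\para{Proof:} \emph{Step 1: one interval.} Fix $\bw$, and put $\Theta=\Theta(x,y,T_v\bw)$ and
$M=\cN(\bw)+|y|+\|v\|$. Call a smooth function of $(x,y,v)$ \emph{tame} if its derivative of each
order $j\ge0$ is bounded by $e^{K_jM}$, with $K_j$ independent of $\bw$. By Lemma \ref{onestep},
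$\Theta$ is tame. Let $Q$ be the trace class operator on $\cH$ which equals $Q_0$ on loops and the
identity on linear paths. We show that the matrix $\mathcal M=D_v\Theta\,Q\,(D_v\Theta)^*$ satisfies
$\mathcal M\ge e^{-KM}I_n$.

For a unit vector $u$, (R2) gives $\langle u,D_v\Theta[e]\rangle=\int_0^1\langle\psi_t,\dot e_t\rangle\,\dd t$, where
$\psi_t=(\mathsf J_1\mathsf J_t^{-1}h(x,y_t))^{\rm T}u$. By (H3) and Lemma \ref{onestep}, there is $K'$ such
that $|\psi_t|\ge e^{-K'M}$ and the $q$-variation of $\psi$ is at most $e^{K'M}$. Divide $[0,1]$ into
$i=\lceil2^qe^{2qK'M}\rceil$ equal intervals. On one of them, say $[t_0,t_1]$, the oscillation of
$\psi$ is at most $\frac12e^{-K'M}$. Let $\dot e$ be $\psi_{t_0}/|\psi_{t_0}|$ times a standard nonnegative bump of
integral $1$ on this interval. Then
\[
\tfrac14e^{-2K'M}\le\langle u,D_v\Theta[e]\rangle^2
\le\langle u,\mathcal Mu\rangle\big(\kappa^{-2}\|\ddot e\|_{L^2}^2+|e(1)|^2\big)
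\le Ki^3\langle u,\mathcal Mu\rangle .
\]
This proves the lower bound, so $\mathcal M^{-1}$ is tame. If $\partial$ is the derivative in one coordinate
of $(x,y)$, the $\cH$-valued function $\mathsf U=-(D_v\Theta)^*\mathcal M^{-1}\partial\Theta$ is tame and
\begin{equation}\label{cancel}
\partial\Theta+D_v\Theta[Q\mathsf U]=0 .
\end{equation}

\emph{Step 2: integration by parts.} We regard $P_{0,N}\varphi(x,y_0,\zeta_0)$ as an integral over
$(v_0,\dots,v_{N-1})\in\cH^N$. The loop parts $\ell_j$ are independent Gaussian variables. The slopes
$v_j(1)$ have joint density proportional to $\prod_{i=1}^N\exp(-|\zeta_i|^2/2\kappa^2)$, where
$\zeta_i=\zeta_0+\sum_{j<i}v_j(1)$. The state $y_j$ of the chain is a function of
$(x,y_0,v_0,\dots,v_{j-1})$.

By a \emph{monomial} we mean a derivative of $\varphi$ at $(x,y_N,\zeta_N)$ multiplied by finitely many
factors, each of which is a coordinate of some $\zeta_j$ or a tame function of some $(x,y_j,v_j)$.
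Let $\mathsf U_j=\mathsf U(x,y_j,v_j)$, formed with $\bw_j$. Since $y_j$ does not depend on $v_j$, Gaussian
integration by parts gives, for every monomial $F$,
\begin{gather*}
\E^\omega\big[D_{v_j}F[Q\mathsf U_j]\big]=\E^\omega[F\,\mathsf D_j],\\
\mathsf D_j=\langle\mathsf U_j,\ell_j\rangle_{\cH}+\kappa^{-2}\sum_{j<i\le N}\langle\mathsf U_j(1),\zeta_i\rangle
-{\rm tr}(Q\,D_v\mathsf U_j).
\end{gather*}
For fixed $N$ all integrands grow at most exponentially in $\sum_j\|v_j\|$. This justifies the
formula, as well as differentiation under the integral.

Let $\partial$ be a derivative in $x$, taken at fixed $(y_0,\zeta_0,v_0,\dots,v_{N-1})$, and let
$\mathcal D=\partial+\sum_jD_{v_j}[Q\mathsf U_j]$. Then
\begin{equation}\label{ibp}
\partial\,\E^\omega F=\E^\omega\Big[\mathcal DF-F\sum_j\mathsf D_j\Big].
\end{equation}
By \eqref{cancel} and induction, $\mathcal Dy_j=0$ for all $j$. Also $\mathcal Dv_j=Q\mathsf U_j$ and
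$\mathcal D\zeta_i=\sum_{j<i}\mathsf U_j(1)$. Hence no product of Jacobians appears in \eqref{ibp}. Its
integrand is a sum of at most $KN^2$ monomials, each having at most two more factors than $F$
and at most one more derivative of $\varphi$. For a derivative in $y_0$ the same holds if we keep
only $j=0$ in the sums, because then $\mathcal Dy_j=0$ for $j\ge1$. A derivative in $\zeta_0$ acts only on
the $\zeta_i$ and on their density, and the conclusion is again the same.

Thus a derivative of $P_{0,N}\varphi$ of order at most $l$ is a sum of at most $KN^{2l}$ expectations
of monomials with at most $2l$ factors. By \eqref{moments} and H\"older's inequality, each of them
is bounded by $e^{a'|\xi_0|}\|\varphi\|_{l,a}$ times an $O(1)$ variable which does not depend on $z_0$
or $\varphi$. \qed

\subsection{The Poisson equation and proof of Proposition \ref{wellposed}}
\begin{definition}
A random field $A=A(\omega,\eta_0;z)$ is \emph{admissible} if $A=\sum_{L\ge1}A^{(L)}$, where $A^{(L)}$ is
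smooth in $z$ and depends only on $\eta_0$ and $(\omega_j)_{-L\le j<L}$, and if for every $l$ there is
$a$ with $\|A^{(L)}\|_{l,a}=O(L^{-\infty})$. It is \emph{$B$-free} if the $A^{(L)}$ depend on $\omega$ only
through $(\bw_j)$. It is \emph{odd} if it changes sign under $b\mapsto-b$. We write
$A_k(z)=A(\omega_{k+\cdot},\eta_k;z)$.
\end{definition}

Admissibility is preserved by sums, products, differentiation and $\E^\omega$. If $u$ is admissible
and does not depend on $\eta_0$, then $u^+=u_1\circ\Psi_0$ is admissible by Lemma \ref{onestep}.

\begin{proposition}\label{poisson}
For every admissible $A$ there are admissible fields $\hat A=\hat A(\omega;x)$, $u=u(\omega;z)$ and
$\fm=\fm(\omega,\eta_0;z)$ such that
\begin{equation}\label{decomp}
A=\hat A+\fm+u-u^+,\qquad\E^\omega\fm=0 .
\end{equation}
For every $l$ there is $a$ such that
\begin{equation}\label{pullback}
\|P_{-N,0}\,\E^\omega A-\hat A\|_{l,a}=O(N^{-\infty}).
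\end{equation}
The function $\bar A(x)=\E\hat A(x)$ belongs to $C_b^\infty$. If $A$ is $B$-free, so are $\hat A$, $u$ and
$\fm$. If $A$ is odd, then $\bar A=0$. All bounds depend on $A$ only through its admissibility bounds.
\end{proposition}
\para{Proof:} For $j\le k$ put
\begin{align*}
\Delta_{j,k}\varphi(x,\xi)&=P_{j,k}\varphi(x,\xi)-P_{j,k}\varphi(x,0),\\
\Upsilon_{j,k}\varphi(x)&=P_{j-1}\Delta_{j,k}\varphi(x,0)=P_{j-1,k}\varphi(x,0)-P_{j,k}\varphi(x,0).
\end{align*}
Probability measures satisfy
$|\int\varphi\,\dd(\nu-\nu')|^2\le\|\nu-\nu'\|_{\rm TV}\int|\varphi|^2\,\dd(\nu+\nu')$. Together with Lemma
\ref{harris} and \eqref{moments}, this gives
$\|\Delta_{j,k}\varphi\|_{0,a'}\le O((1+k-j)^{-\infty})\|\varphi\|_{0,a}$ for a suitable $a'$. The interpolation
inequality on unit balls gives $\|\psi\|_{l,a'}^2\le K\|\psi\|_{0,a'}\|\psi\|_{2l,a'}$. With Lemma
\ref{deriv} we obtain, for all $l$ and $a$ and a suitable $a'$,
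\begin{equation}\label{key}
\|\Delta_{j,k}\varphi\|_{l,a'}+\|\Upsilon_{j,k}\varphi\|_{l,a'}\le O((1+k-j)^{-\infty})\|\varphi\|_{2l,a}.
\end{equation}
The random factor does not depend on $\varphi$, so $\varphi$ may itself depend on $\omega$.

Let $A^\flat=\E^\omega A$ and define
\begin{align*}
\hat A&=A^\flat(\cdot,0)+\sum_{j\le0}\Upsilon_{j,0}A^\flat,\\
u&=\sum_{k\ge0}(P_{0,k}A_k^\flat-\hat A_k)
=\sum_{k\ge0}\Big(\Delta_{0,k}A_k^\flat-\sum_{j\le0}\Upsilon_{j,k}A^\flat_k\Big).
\end{align*}
Insert $A=\sum_LA^{(L)}$. The term with indices $(j,k,L)$ depends only on the $\omega_i$ with
$|i|\le|j|+k+L+1$. By \eqref{key}, its norms are $O((|j|+k+L)^{-\infty})$. Thus $\hat A$ and $u$ are
admissible, and \eqref{pullback} holds. Moreover $u-P_0u_1=A^\flat-\hat A$, so \eqref{decomp} holds with
$\fm=A-A^\flat+u^+-P_0u_1$.

Admissibility of $\hat A$ implies $\bar A\in C_b^\infty$. The operators $P_{j,k}$ do not involve $b$, so the
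construction preserves $B$-freeness. By \eqref{pullback}, $\hat A$ is odd if $A$ is. It then has mean
zero, since the reflection preserves the law of $\omega$. \qed

\medskip
If $z_k$ is the frozen chain started from $(x,y,\zeta_0)$, then \eqref{pullback} and stationarity give
\begin{equation}\label{mean}
\lim_{k\to\infty}\E A_k(z_k)=\bar A(x).
\end{equation}

\para{Proof of Proposition \ref{wellposed}:} Existence and uniqueness follow from Lemma
\ref{onestep}. The increments of $W^\circ$ are stationary. So $Y_t^{x,y}$ has the law of the value at
time $0$ of the frozen solution started from $y$ at time $-t$. Let $N\le t$ be an integer. The state
$\xi$ of this solution at time $-N$ depends only on $\omega$ and $(\eta_j)_{j<-N}$. Lemma \ref{onestep}
gives $\|\xi\|_{L^2}\le K(1+|y|)$. By Lemma \ref{harris}, for $s,t\ge N$,
\[
\|{\rm Law}(Y^{x,y}_t)-{\rm Law}(Y^{x,y'}_s)\|_{\rm TV}\le K(1+|y|+|y'|)\exp(-cN^{2-2\gamma}).
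\]
This proves the existence of $\mu^x$. Finally, $A(z)=\varphi(x,y)$ is admissible, and
$\bar A=\bar\varphi$ by \eqref{mean}. Hence $\bar\varphi\in C_b^\infty$. \qed

\section{Averaging principle}\label{s4}
In this section $\lambda=\ve^H$ and $z_k=(x_k,\xi_k)=(X^\ve_{k\ve},Y^\ve_{k\ve},\zeta_k)$, so that
$z_{k+1}=\Psi_k^{\ve,\lambda}(z_k)$. All times lie in $[0,T+1]$. Let $\mathcal G_k$ be generated by $B$, $\tW$,
$\zeta_0$ and $\eta_0,\dots,\eta_{k-1}$. Then $z_k$ is $\mathcal G_k$-measurable, and the variables $\fm_k(z_k)$
coming from \eqref{decomp} are martingale differences. By \eqref{moments}, $A_k(z_k)=O(1)$ for every
admissible $A$.

Let $u$ be as in \eqref{decomp}. Lemma \ref{onestep} and Taylor's formula in the two parameters of
\eqref{unit} give
\begin{equation}\label{taylor}
u_{k+1}(z_{k+1})=u_k^+(z_k)+\lambda u'_k(z_k)+O(\ve+\lambda^2),\qquad
u'=\partial_s|_{s=0}\,(u_1\circ\Psi_0^{0,s}).
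\end{equation}
The field $u'$ is admissible. It is odd if $u$ is $B$-free, because changing the sign of $b$ in
\eqref{unit} has the same effect as changing that of $\lambda$.

\subsection{Estimates on the solutions $X^\ve$ and $\bar X$}
Until Section \ref{s44} we assume $\sigma=\sigma(x)$. We put
\[
\beta=\min\{H,\tfrac12\}>\tfrac14,\qquad\rho_0=\min\{1-\gamma,1-H,\tfrac14\},\qquad
E^\ve_t=\int_0^t\big(f(X_s^\ve,Y_s^\ve)-\bar f(X_s^\ve)\big)\dd s .
\]
The path $E^\ve$ has a non-random Lipschitz bound, and
$\dd X^\ve=\bar f(X^\ve)\,\dd t+\sigma(X^\ve)\,\dd B+\dd E^\ve$. Write
$\nabla[\varphi](x,x')=\int_0^1\nabla\varphi(x'+s(x-x'))\,\dd s$, and define
\[
\dd J^\ve=\nabla[\bar f](X^\ve,\bar X)J^\ve\,\dd t+\sum_i\nabla[\sigma_i](X^\ve,\bar X)J^\ve\,\dd B^i,
\qquad J_0^\ve=I_m,\qquad\Pi^\ve=(J^\ve)^{-1}.
\]
Then
\begin{equation}\label{duhamel}
X^\ve_t-\bar X_t=J^\ve_t\int_0^t\Pi^\ve_s\,\dd E^\ve_s .
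\end{equation}
For smooth drivers this is the variation of constants formula, and it extends by continuity.

Apply (R2) and (R3) to the system for $(X^\ve,\bar X,J^\ve)$, which is driven by $(t,E^\ve,\mathbf B)$. We
get $\|J^\ve\|_\infty=O(1)$. Moreover $V=V^\ve=(X^\ve,\Pi^\ve)$ satisfies
\begin{equation}\label{controlled}
|V_t|+|V_t'|=O(1),\qquad|V_{st}|+|V'_{st}|=O(|t-s|^\beta),\qquad V_{st}-V'_sB_{st}=O(|t-s|^{2\beta}),
\end{equation}
where $V'=(\sigma(X^\ve),\Pi')$ and $\Pi'_i=-\Pi^\ve\nabla[\sigma_i](X^\ve,\bar X)$. Both $V_{k\ve}$ and $V'_{k\ve}$ are
$\mathcal G_k$-measurable. Replacing $E^\ve$ by $0$, we see that $\bar V=(\bar X,J^{-1})$ also satisfies
\eqref{controlled}.

We use the discrete form of the sewing lemma, cf.\ \cite{FH}. If $a>1$ and
$\Xi_{ij}-\Xi_{ik}-\Xi_{kj}=O(r(j-i)^a)$ for integers $i<k<j$, then repeated bisection gives
\begin{equation}\label{sewing}
\sum_{i\le k<j}\Xi_{k,k+1}=\Xi_{ij}+O(r(j-i)^a).
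\end{equation}

\begin{lemma}\label{sums}
Let $A$ be admissible. For $x\in\R^m$ and a matrix $\pi$, put $\bG_k(x,\pi)=\pi(\hat A_k(x)-\bar A(x))$.
\begin{enumerate}
\item[\rm(a)] If $V_t=O(1)$ and $V_{st}=O(|t-s|^\beta)$, then
$\sum_{i\le k<j}\bG_k(V_{k\ve})=O((j-i)^{1-\rho_0})$.
\item[\rm(b)] If $A$ is $B$-free and $V$ satisfies \eqref{controlled}, this sum is $O((j-i)^\gamma)$. More
precisely, it equals $\Xi_{ij}(V)+O(\ve^{2\beta}(j-i)^{\gamma+2\beta})$, where
\[
\Xi_{ij}(V)=\sum_{i\le k<j}\big(\bG_k(V_{i\ve})+\nabla\bG_k(V_{i\ve})V'_{i\ve}B_{i\ve,k\ve}\big).
\]
\end{enumerate}
\end{lemma}
\para{Proof:} Let $\mathsf S_{ij}=\sum_{i\le k<j}\bG_k$ and $\mathsf S^B_{ij}=\sum_{i\le k<j}\bG_k\otimes B_{i\ve,k\ve}$. These
fields are linear in $\pi$. In case (b), apply \eqref{conc} conditionally on $B$. Uniformly over
non-random $x$ and $|\pi|\le1$, every derivative satisfies
\begin{equation}\label{Sbounds}
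\partial^\alpha\mathsf S_{ij}=O((j-i)^\gamma),\qquad\partial^\alpha\mathsf S^B_{ij}=O(\ve^\beta(j-i)^{\gamma+\beta}).
\end{equation}
Apply the Sobolev inequality with an exponent $p>m$ on unit cubes, and sum over the cubes. It shows
that \eqref{Sbounds} also holds for the suprema over $(x,\pi)$ of these derivatives divided by
$(1+|x|)(1+|\pi|)$. So \eqref{Sbounds} may be used at arbitrary random points of size $O(1)$.

Writing $V_i$ for $V_{i\ve}$, we have
\begin{align*}
\Xi_{ij}-\Xi_{ik}-\Xi_{kj}
&=\big[\mathsf S_{kj}(V_i)-\mathsf S_{kj}(V_k)+\nabla\mathsf S_{kj}(V_i)V_i'B_{i\ve,k\ve}\big]\\
&\quad+\big[\nabla\mathsf S^B_{kj}(V_i)V_i'-\nabla\mathsf S^B_{kj}(V_k)V_k'\big].
\end{align*}
By Taylor's formula and \eqref{controlled}, both brackets are $O(\ve^{2\beta}(j-i)^{\gamma+2\beta})$. Since
$\gamma+2\beta>1$ and $\ve(j-i)\le K$, assertion (b) follows from \eqref{sewing}.

In case (a), the last sentence of Lemma \ref{decouple} gives the first bound in \eqref{Sbounds} with
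$1-\rho_0$ in place of $\gamma$. Take $\Xi_{ij}=\mathsf S_{ij}(V_i)$. Then
$\Xi_{ij}-\Xi_{ik}-\Xi_{kj}=O(\ve^\beta(j-i)^{1-\rho_0+\beta})$, and \eqref{sewing} applies because $\beta>\rho_0$. \qed

\medskip
Two elementary facts will give bounds that are uniform in time. First, suppose that the sums of a
sequence over $i\le k<j$ are $O((j-i)^a)$ with $a\in(0,1]$. By Kolmogorov's criterion, its linearly
interpolated partial sums up to $t/\ve$, multiplied by $\ve^a$, are tight in $C([0,T])$ and have supremum
norm $O(1)$. Second, the maximum of $K/\ve$ variables of size $O(1)$ is $O(\ve^{-r})$ for every $r>0$.

\subsection{Estimates on the difference between $f$ and $\bar f$}
We begin with a law of large numbers for the coupled system. Its rate is not sharp, but it applies to
every admissible field.

\begin{lemma}\label{lln}
Let $A$ be admissible. Let $\Pi$ be a matrix-valued process such that $\Pi_{k\ve}$ is
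$\mathcal G_k$-measurable, $\Pi_t=O(1)$ and $\Pi_{st}=O(|t-s|^\beta)$. Then
\[
\max_{N\le T/\ve}\Big|\ve\sum_{k<N}\Pi_{k\ve}\big(A_k(z_k)-\bar A(x_k)\big)\Big|=O(\ve^{\rho_0}).
\]
\end{lemma}
\para{Proof:} Insert \eqref{decomp}. The terms $\hat A-\bar A$ contribute $O(\ve^{\rho_0})$ by Lemma \ref{sums}(a).
The terms $\fm$ contribute $O(\ve^{1/2})$ by Burkholder's inequality. By \eqref{taylor},
$\Pi_{k\ve}u_k^+(z_k)=\Pi_{(k+1)\ve}u_{k+1}(z_{k+1})+O(\ve^\beta)$. So the terms $u-u^+$ telescope up to errors, and
they contribute $O(\ve^\beta)$. \qed

\medskip
We now obtain the sharp expansion by applying this lemma to the leading error terms of the same
argument. For the rest of the proof of Theorem \ref{main}, let
\[
A(z)=\int_0^1\big(f(x,y_t)-\bar f(x)\big)\dd t,
\]
where $y_t$ is the frozen solution which defines $\Psi_0(z)$. This field is admissible and $B$-free. By
\eqref{mean} and Proposition \ref{wellposed}, $\bar A=0$. The symbols $\hat A$, $\fm$, $u$ and $\bG$ now refer to
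this field.

\begin{proposition}\label{expansion}
There is $r>0$ such that
\[
\sup_{t\le T}\Big|\int_0^t\Pi^\ve_s\,\dd E^\ve_s
-\ve\sum_{k<\lfloor t/\ve\rfloor}\big(\bG_k(V^\ve_{k\ve})+\Pi^\ve_{k\ve}\fm_k(z_k)\big)\Big|=O(\ve^{1-\gamma+r}).
\]
\end{proposition}
\para{Proof:} Write $\Pi_k=\Pi^\ve_{k\ve}$ and $\Pi'_k=\Pi'_{k\ve}$, and note that $\ve+\lambda^2\le2\ve^{2\beta}$. Let $A'$ be
the $\lambda$-derivative at $\ve=\lambda=0$ of $\int_0^1(f(x_t,y_t)-\bar f(x_t))\,\dd t$, computed along \eqref{unit}. Let
\[
A''(z)=\int_0^1b_{0t}\otimes\big(f(x,y_t)-\bar f(x)\big)\dd t,
\]
computed along the frozen solution. By \eqref{controlled} and Taylor's formula,
\[
\frac1\ve\int_{k\ve}^{(k+1)\ve}\Pi^\ve\,\dd E^\ve
=\Pi_kA_k(z_k)+\lambda\big[\Pi_kA'_k(z_k)+\Pi'_kA_k''(z_k)\big]+O(\ve^{2\beta}).
\]
Insert \eqref{decomp} for $A$. By \eqref{taylor} and \eqref{controlled},
\begin{align*}
\Pi_k(u_k-u_k^+)(z_k)&=\Pi_ku_k(z_k)-\Pi_{k+1}u_{k+1}(z_{k+1})\\
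&\quad+\lambda\big[\Pi_ku'_k(z_k)+\Pi'_k\,(b_{01}\otimes u^+)_k(z_k)\big]+O(\ve^{2\beta}).
\end{align*}
The four fields $A'$, $A''$, $u'$ and $b_{01}\otimes u^+$ are admissible and odd. Their means vanish by
Proposition \ref{poisson}.

Multiply by $\ve$ and sum over $k$. By Lemma \ref{lln}, the square brackets contribute $O(\ve^{H+\rho_0})$,
uniformly in $t$. The remainders contribute $O(\ve^{2\beta})$. The telescoping sum and the last incomplete
interval contribute $O(\ve^{3/4})$. Since $H>\frac14$ and $1-\gamma\le\frac12$, each of the exponents $H+\rho_0$,
$2\beta$ and $\frac34$ is larger than $1-\gamma$. \qed

\subsection{Proof of Theorem \ref{main}}
\para{The rate.} By Lemma \ref{sums}(b) and Burkholder's inequality,
\[
\sum_{i\le k<j}\bG_k(V^\ve_{k\ve})=O((j-i)^\gamma),\qquad
\sum_{i\le k<j}\Pi^\ve_{k\ve}\fm_k(z_k)=O((j-i)^{1/2}).
\]
By Proposition \ref{expansion}, the processes $\ve^{\gamma-1}\int_0^\cdot\Pi^\ve\,\dd E^\ve$ have supremum norm $O(1)$ and
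are tight as $\ve\to0$. In view of \eqref{duhamel}, this proves (i).

\para{Reduction to the averaged path.} Lemma \ref{lln} shows that $\|E^\ve\|_\infty\to0$ in probability. As
$E^\ve$ is uniformly Lipschitz, it also tends to zero in $q'$-variation for every $q'>1$. By (R1) and (R2),
the processes $J^\ve$, $V^\ve$ and $(V^\ve)'$ converge to $J$, $\bar V$ and $\bar V'$, uniformly in probability. So it
remains to identify the finite-dimensional limits of the two sums in Proposition \ref{expansion}.

Fix $t$, and divide the indices $k<\lfloor t/\ve\rfloor$ into $L$ nearly equal intervals $[i,j)$. For fixed $L$, each
difference $\ve^\gamma(\Xi_{ij}(V^\ve)-\Xi_{ij}(\bar V))$ tends to zero in probability, by the weighted form of
\eqref{Sbounds}. The errors in Lemma \ref{sums}(b), multiplied by $\ve^\gamma$, add up to $O(L^{1-\gamma-2\beta})$. Letting
$\ve\to0$ and then $L\to\infty$, we see that we may replace $\ve^\gamma\sum_k\bG_k(V^\ve_{k\ve})$ by
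\[
\mathsf G_t^\ve=\ve^\gamma\sum_{k<\lfloor t/\ve\rfloor}J_{k\ve}^{-1}\hat A_k(\bar X_{k\ve}).
\]

We study $\mathsf G^\ve$ conditionally on $B$, so that $\bar V$ is a fixed continuous path. By \eqref{conc}, each of
the following changes causes an error whose $L^2$ norm is arbitrarily small, uniformly in $\ve$. First, replace
$\bar V$ by a uniformly close step function. Then, for each of the finitely many resulting points $x$, truncate
the series $\hat A(x)=\sum_L\hat A^{(L)}(x)$ and center it. Finally, approximate the result in $L^4$ by a centered
polynomial $F$ in finitely many increments of $\tW$ from the same time interval. Denote by $F_k$ the shifts of $F$.
Since $S$ is finitely dependent, increments of $\tW$ at a large distance $k$ have the same covariance as those of
$W^\circ$. It is at most $K|2H'-1|\,k^{2H'-2}$ in absolute value.

\para{The case $H'\le\frac12$.} These covariances are summable. A joint cumulant of shifted polynomials is a
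finite sum over connected diagrams, and each connected diagram contains a spanning tree. So the joint
cumulants are absolutely summable over all shifts but one. Therefore the cumulants of order $j\ge3$ of the
normalized sums are at most $K\ve^{j/2-1}$. The covariances converge, and those between disjoint time intervals
tend to zero.

Removing the approximations by \eqref{conc}, we find that
$\Sigma_1(x)=\lim_NN^{-1}{\rm Cov}(\sum_{k<N}\hat A_k(x))$ exists and is bounded and Lipschitz. We also find that,
given $B$, the finite-dimensional distributions of $\mathsf G^\ve$ converge to those of a centered Gaussian process
with independent increments and covariance $\int_0^tJ_s^{-1}\Sigma_1(\bar X_s)(J_s^{-1})^{\rm T}\dd s$.

Next let $\mathsf M^\ve_t=\ve^{1/2}\sum_{k<\lfloor t/\ve\rfloor}\Pi^\ve_{k\ve}\fm_k(z_k)$. The field $C=\E^\omega[\fm\otimes\fm]$ is admissible.
Put $\Sigma_2=\bar C$. By Lemma \ref{lln} with the weight $\Pi^\ve\otimes\Pi^\ve$, the predictable bracket of $\mathsf M^\ve$
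converges in probability to the $B$-measurable process $\int_0^tJ_s^{-1}\Sigma_2(\bar X_s)(J_s^{-1})^{\rm T}\dd s$. The sum of
the fourth powers of the jumps is $O(\ve)$.

Every sequence $\ve\to0$ has a subsequence along which the bracket converges, and the Lindeberg condition
holds, under the conditional law given almost every $(B,\tW)$. The martingale central limit theorem
\cite[Corollary 3.1]{HH} then applies under this law. Hence the conditional characteristic functions of
$(\mathsf M^\ve_{t_1},\dots,\mathsf M^\ve_{t_j})$ given $(B,\tW)$ converge in probability to Gaussian ones which depend only on
$B$. Now $\mathsf G^\ve$ is a function of $(B,\tW)$. So, given $B$, the two processes converge jointly and their limits
are independent. With tightness and \eqref{duhamel}, this proves the convergence in (ii) with
$\Sigma=\Sigma_1+\Sigma_2$.

To identify $\Sigma$, let $z_k^0$ be the frozen chain started from $(x,y,\zeta_0)$. By \eqref{decomp},
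\begin{equation}\label{frozensum}
\int_0^N\big(f(x,Y_t^{x,y})-\bar f(x)\big)\dd t=\sum_{k<N}\hat A_k(x)+\sum_{k<N}\fm_k(z_k^0)+O(1).
\end{equation}
The two sums are orthogonal, and $\E C_k(z_k^0)\to\Sigma_2(x)$ by \eqref{mean}. This gives the stated formula.

\para{The case $H'>\frac12$.} The martingale term now contributes $O(\ve^{H'-1/2})$ after normalization. Write a
coordinate of a centered polynomial as $F=\tW(\phi)+F'$, where $F'$ has chaos components of order at least two.
The covariances of the sequence $F'_k$ are at most $Kk^{4H'-4}$, so $\sum_{k<N}F_k'$ has variance $o(N^{2H'})$. The
function $\phi_0=\phi-(\int\phi)\mathbf 1_{[0,1]}$ has integral zero. So the shifts of $\tW(\phi_0)$ have covariances at most
$Kk^{2H'-3}$, which are summable. Finally, $\tW_N-W_N^\circ=O(1)$. Hence
\[
N^{-H'}\Big\|\sum_{k<N}F_k-\Big\langle\int\phi,W^\circ_N\Big\rangle\Big\|_{L^2}\longrightarrow0 .
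\]
By \eqref{conc}, the coefficients $\int\phi$ converge as $F$ approaches $\hat A(x)$. There is thus a matrix
$\Gamma(x)$ such that
\[
N^{-H'}\Big\|\sum_{k<N}\hat A_k(x)-\Gamma(x)W_N^\circ\Big\|_{L^2}\longrightarrow0 .
\]
By \eqref{conc} again, $\Gamma$ is bounded and Lipschitz. By \eqref{frozensum}, it is given by the formula in (iii).

Recall that $W_t=\ve^{H'}W^\circ_{t/\ve}$. For $H'>\frac12$, the $L^p$ norm of a Wiener integral over $[s,t]$ is at most
$K_p|t-s|^{H'}$ times the supremum norm of the integrand. The approximation of $\bar V$ by step functions
therefore gives, for each $t$,
\[
\mathsf G_t^\ve-\int_0^tJ_s^{-1}\Gamma(\bar X_s)\,\dd W_s\longrightarrow0\quad\text{in probability}.
\]
The last integral has a continuous version, whose law does not depend on $\ve$ and whose supremum has all
moments. By tightness and \eqref{duhamel}, $\|\ve^{H'-1}(X^\ve-\bar X)-U\|_\infty\to0$ in probability. The moment bounds
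in (i) give convergence in every $L^p$. \qed

\subsection{Proof of Theorem \ref{full}}\label{s44}
Now $H>\frac12$ and $\sigma=\sigma(x,y)$. We may assume $\rho>0$. Choose $\nu$ with
$\rho<1-\nu<\min\{H-\frac12,1-H'\}$, and put $\alpha=H+\nu-1$. Then $\nu>\gamma$ and $\frac12<\alpha<\min\{H,\nu\}$. Call a
process \emph{small} if its increment over $[s,t]$ is $O(\ve^{1-\nu}|t-s|^\alpha)$. For a process which is linear
between the points $k\ve$, it suffices to check this at those points, where the bound reads $O(\lambda(j-i)^\alpha)$.

\para{Step 1: removal of the fast variable.} The derivatives of the endpoint $x_1$ of \eqref{unit} with respect
to $\ve$ and $\lambda$, taken at $\ve=\lambda=0$, are the admissible fields
\[
F(z)=\int_0^1f(x,y_t)\,\dd t,\qquad G(z)=\int_0^1\sigma(x,y_t)\,\dd b_t,
\]
where $y_t$ is the frozen solution. Since $\ve\le\lambda$, we have
$x_{k+1}-x_k=\ve F_k(z_k)+\lambda G_k(z_k)+O(\lambda^2)$. Apply \eqref{decomp} and \eqref{taylor} to $F$ and $G$, and use
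Burkholder's inequality. This gives
\begin{equation}\label{reduced}
x_j-x_i=\sum_{i\le k<j}(\ve\hat F_k+\lambda\hat G_k)(x_k)+O\big(\lambda(j-i)^{1/2}+\lambda^2(j-i)\big).
\end{equation}
Let $\tilde X_t$ and $D^\ve_t(x)$ be the linear interpolations of $x_N$ and of
$\sum_{k<N}(\ve\hat F_k+\lambda\hat G_k)(x)$ between the times $t=N\ve$. Define $e^\ve$ by
\begin{equation}\label{ode}
\tilde X_t=X_0+\int_0^t\dot D_s^\ve(\tilde X_s)\,\dd s+e^\ve_t .
\end{equation}
Replacing $\tilde X_s$ by $x_k$ in the integral over $[k\ve,(k+1)\ve]$ costs $O(\lambda^2)$. Since
$\lambda^2(j-i)=\ve^{2H-1}\cdot\ve(j-i)$ and $2H-1>1-\nu$, it follows from \eqref{reduced} that $e^\ve$ is small.

\para{Step 2: convergence of the driver.} Let $\bar D_t(x)=\bar f(x)t+\bar\sigma(x)B_t$. We claim that
$D^\ve(x)-\bar D(x)$ and all its $x$-derivatives are small, uniformly in $x$. By \eqref{conc},
$\ve\sum_{i\le k<j}(\hat F_k-\bar f)=O(\ve(j-i)^\nu)$, so this part is small. The difference between $B$ and its linear
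interpolation has increments $O(\min\{\ve,|t-s|\}^H)$, so it is small too. By stationarity it remains to prove that
\begin{equation}\label{wiener}
\sum_{k<N}\hat G_k(x)-\bar\sigma(x)b_N=O(N^\alpha),
\end{equation}
together with the same bound for $x$-derivatives.

The frozen solution is independent of $b$. By (R1) and (R3), the rough integral $G$ is the limit of its
piecewise linear approximations. Given $(\tW,S)$, these are Wiener integrals of bounded step functions, which
converge uniformly in probability to $\sigma(x,y_t)$. So $G$ is itself a Wiener integral given $(\tW,S)$.

For $t\in[0,1)$, the fields $A^t(z)=\sigma(x,y_t)$ are admissible uniformly in $t$ and $B$-free, with mean $\bar\sigma$.
Put $\phi_{k+t}=(\widehat{A^t})_k(x)-\bar\sigma(x)$. By \eqref{pullback} and Fubini's theorem for Wiener integrals, the
left side of \eqref{wiener} equals $\int_0^N\phi_t\,\dd b_t$, where $\phi$ depends only on $\tW$.

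Let $\Phi$ be a primitive of $\phi\mathbf 1_{[0,N]}$. Use \eqref{conc} for complete unit intervals and $\phi_t=O(1)$ for the
incomplete ones. This gives $\Phi_{st}=O(|[s,t]\cap[0,N]|^\nu)$. By \eqref{spectral} for $b$ and Plancherel's theorem,
the conditional second moment of $\int_0^N\phi\,\dd b$ given $\tW$ is
\[
c\iint_{s<t}|\Phi_{st}|^2(t-s)^{2H-4}\,\dd s\,\dd t .
\]
By Minkowski's inequality and scaling, its $L^p$ norm is at most
\[
K_pN^{2\alpha}\iint_{s<t}|[s,t]\cap[0,1]|^{2\nu}(t-s)^{2H-4}\,\dd s\,\dd t .
\]
This integral converges near the diagonal because $\nu>\frac32-H$, and at infinity because $H<1$. As
$\int_0^N\phi\,\dd b$ is conditionally Gaussian, \eqref{wiener} follows. For derivatives in $x$, replace $\phi$ by its
derivatives.

\para{Step 3: conclusion.} Fix $\alpha'\in(\frac12,\alpha)$, and let $\chi$ be a smooth compactly supported function which
equals $1$ on $\{|x|\le R+1\}$. Regard $e^\ve_t$ as a constant vector field. By Steps 1 and 2, the Sobolev
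inequality and Kolmogorov's criterion,
\[
\|\chi\,(D^\ve+e^\ve-\bar D)\|_{C^{\alpha'}([0,T];C_b^3)}=O(\ve^{1-\nu}).
\]
The solution of the Young equation $x_t=X_0+\int_0^t\dd D_s(x_s)$ is Lipschitz in $D$ on bounded subsets of
$C^{\alpha'}([0,T];C_b^3)$, see \cite[Section 3]{Gal}. For $D=\bar D$ the solution is $\bar X$. So the solution for
$D=\bar D+\chi(D^\ve+e^\ve-\bar D)$ is within $o(\ve^\rho)$ of $\bar X$ in probability. If $\|\bar X\|_\infty\le R$ and this distance
is less than $1$, that solution stays where $\chi=1$, and then it equals $\tilde X$ by \eqref{ode}. Letting
$R\to\infty$, we get $\ve^{-\rho}\|\tilde X-\bar X\|_\infty\to0$ in probability.

Finally, by Lemma \ref{onestep}, the oscillation of $X^\ve$ on each interval $[k\ve,(k+1)\ve]$ is $O(\lambda)$. Hence
$\|X^\ve-\tilde X\|_\infty=O(\ve^{1/2})$, and the theorem follows since $\rho<\frac12$. \qed

\end{document}
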